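\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\ov}{\operatorname{ov}}
\newcommand{\best}{\operatorname{best}}
\newcommand{\problembox}[3]{\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
#1\\ {\bf Input:} #2\\ {\bf Question:} #3\end{minipage}}\medskip}

\begin{document}

\title{Superstring Problems Parameterized by\\ Width, Length and Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
\textsc{Partial Superstring} asks whether $k$ of the given strings fit into a common superstring of length at most $\ell$. Bliznets et al.\ solved it in time $O^*((2e)^k)$ and in time $O^*(2^{O(\ell^2)})$, and general algebraic tools give $O^*(2^k)$. We give a randomized algorithm running in time $O^*(2^p)$, where $p$ is the \emph{width} of the solution, the largest number of its strings none of which contains another. The width is at most $\min\{k,\ell\}$, so the dependence on $\ell$ drops to $2^\ell$; deterministically we get $4^\ell$. A smaller base than $2$ for $\ell$ or for $k$ would improve the best known algorithms for \textsc{Directed $k$-Path} or \textsc{Set Cover}, respectively.

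For \textsc{Shortest Superstring} parameterized by the compression $r$, we reduce the kernel size from $O(r^4)$ to $O(r\log^2r)$. The exponent of $r$ is optimal unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}
The main subject of this paper is the following problem.

\problembox{\textsc{Partial Superstring}}{A multiset $S$ of $n$ strings and integers $k,\ell\geq 0$.}{Do some $k$ members of $S$ have a common superstring with at most $\ell$ symbols?}

\noindent
The alphabet is part of the input. The case $k=n$ is the classical NP-complete problem \textsc{Shortest Superstring}~\cite{GMS}. Throughout, $N$ is the total length of the input strings, and $O^*(\cdot)$ suppresses factors polynomial in the input size.

The parameterized study of these problems was started by Bliznets, Fomin, Golovach, Karpov, Kulikov and Saurabh~\cite{BFGKKS}. Their main algorithm uses color coding to solve \textsc{Partial Superstring}, and a weighted version of it, in randomized time $O^*((2e)^k)$ and in nearly the same deterministic time. From it they derived the bound $O^*(2^{O(\ell^2)})$. They also gave a kernel of size $O(r^4)$ for \textsc{Shortest Superstring} parameterized by the \emph{compression} $r=N-\ell$.

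We know of no later work on these three bounds, but the first of them can be lowered with general tools. Multilinear monomial detection~\cite{Koutis,Williams} gives randomized time $O^*(2^k)$, and the dynamic representative sets of Nederlof~\cite{Nederlof} give deterministic time $O^*(2^{k+o(k)})$. We therefore take $2^k$ as the bound to beat. These methods pay a factor of two for every string of the solution, in order to certify that it is counted only once. A string of length $\ell$ may have $\Theta(\ell^2)$ different substrings, so in terms of $\ell$ they still give $2^{\Theta(\ell^2)}$.

Very recently, the algorithms refuting the Exponential Time Hypothesis were used to solve directed Hamiltonicity, and \textsc{Set Cover} with small sets, in subexponential time~\cite{ELSX,KKN}. To our knowledge, the best bounds remain $O^*(2^k)$ for finding a directed path on $k$ vertices and $O^*(2^u)$ for \textsc{Set Cover} with $u$ elements and sets of arbitrary size; see~\cite{KK,FPTW}.

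\paragraph{Our results}
We show that it is enough to pay a factor of two for every \emph{chain} of nested strings. The \emph{width} of a collection is the largest number of its members none of which is a substring of another. Our main result, Theorem~\ref{thm:width}, decides whether there is a solution of width at most $p$ in randomized time $O^*(2^p)$ and polynomial space.

Every solution has width at most $\min\{k,\ell\}$, and the width can be far smaller than $k$. For example, the $\binom{\ell+1}{2}$ nonempty substrings of a string of $\ell$ distinct letters have width $\ell$, and $\mathtt{a},\mathtt{aa},\ldots,\mathtt{a}^k$ have width one. In particular, \textsc{Partial Superstring} is solvable in time $O^*(2^{\min\{k,\ell\}})$. Theorem~\ref{thm:det} gives a deterministic algorithm that is also single-exponential in $\ell$.

\begin{center}
\begin{tabular}{lll}
\hline
 & previously & this paper\\
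\hline
size of the solution, randomized & $O^*(2^k)$ & $O^*(2^p)$, where $p\leq\min\{k,\ell\}$\\
length, randomized & $O^*(2^{O(\ell^2)})$ & $O^*(2^\ell)$\\
length, deterministic & $O^*(2^{O(\ell^2)})$ & $O^*(4^\ell)$\\
kernel for compression & $O(r^4)$ & $O(r\log^2r)$\\
\hline
\end{tabular}
\end{center}

The main result has two limitations. First, if no input string contains another, then $p=k$, so we do not improve the worst case $2^k$ as a function of $k$ alone. Theorem~\ref{thm:barrier} shows that a smaller base for $k$ would give a faster algorithm for general \textsc{Set Cover}, and that a smaller base for $\ell$ would give one for \textsc{Directed $k$-Path}. Second, for the weighted version our running time is polynomial in the target weight $W$, whereas that of~\cite{BFGKKS} is polynomial in $\log W$. This does not affect \textsc{Partial Superstring} itself.

In Section~\ref{sec:kernel} we turn to compression. We reduce any instance of \textsc{Shortest Superstring} to at most $6r$ of its strings, compared with $O(r^3)$ in~\cite{BFGKKS}, and then to an equivalent instance of total length $O(r\log^2r)$. Combined with the Hamiltonicity algorithm of~\cite{KKN}, the reduction also solves the problem in time $2^{o(r)}+N^{O(1)}$.

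Our proofs use several known ideas. The vectors in Section~\ref{sec:fpt} are the path sums of Lindstr\"om~\cite{Lindstrom}, taken in the substring order. We evaluate sums of their determinants by the determinantal sieving of Eiben, Koana and Wahlstr\"om~\cite{EKW}, and we avoid randomness by squaring the determinants, as Brand, Dell and Husfeldt~\cite{BDH} do. The main rule of Section~\ref{sec:kernel} is a weighted relative of crown reduction~\cite{CFJ}, modeled on the auction of Demange, Gale and Sotomayor~\cite{DGS}.

\section{Definitions and preliminaries}\label{sec:defs}
{\bf Strings.}
Input strings are assumed to be nonempty. We write $x\subseteq y$ if $x$ is a substring of $y$, and $\ov(x,y)$ for the length of the longest suffix of $x$ that is a prefix of $y$. Copies of the same string are treated as different members of $S$, listed in some fixed order.

We describe superstrings by a small automaton that reads members of $S$. Its states are pairs $(y,d)$, where $y$ is a member of $S$ or the empty string $\varepsilon$, and $d$ is an integer. The initial state is $(\varepsilon,0)$. On reading $x$ in state $(y,d)$, the automaton stays there if $x\subseteq y$, and otherwise moves to
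$$(x,\ d+|x|-\ov(y,x)).$$
A sequence of members of $S$, possibly with repetitions, is \emph{admissible} if it leads to a state with $d\leq\ell$. We may assume that $\ell\leq N$. Since $d$ never decreases, only $(n+1)(\ell+1)$ states matter. The next lemma is a form of the folklore description of superstrings by orderings.

\begin{lemma}\label{lem:adm}
The members of an admissible sequence have a superstring of length at most $\ell$. Conversely, every subcollection $X\subseteq S$ with such a superstring has an admissible ordering.
\end{lemma}

\begin{proof}
By induction, whenever the automaton is in state $(y,d)$, some string of length $d$ ends with $y$ and contains everything read so far. This gives the first statement.

Let $s$ be a superstring of $X$ with $|s|\leq\ell$. Choose $y_1,\ldots,y_t\in X$, none a substring of another, such that each member of $X$ is a substring of some $y_j$. Fix one occurrence of each $y_j$ in $s$ and number them from left to right. Both their starting and their ending positions increase, and $y_{j+1}$ ends at least $|y_{j+1}|-\ov(y_j,y_{j+1})$ positions after $y_j$. Insert every other member of $X$ into the sequence $y_1,\ldots,y_t$ just after some $y_j$ that contains it. The inserted members do not change the state, so the final value of $d$ is
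$|y_1|+\sum_{j<t}(|y_{j+1}|-\ov(y_j,y_{j+1}))\leq|s|$.
\end{proof}

\noindent
{\bf Width.}
For $x,y\in S$, write $x\prec y$ if $x$ is a proper substring of $y$, or if $x$ is an earlier copy of the same string. This is a strict partial order. The \emph{width} of a subcollection is the size of its largest antichain. By Dilworth's theorem~\cite{Dilworth}, the width equals the least number of chains into which the subcollection can be partitioned.

\begin{lemma}\label{lem:small}
If $q$ strings, none a prefix of another, have a superstring of length at most $\ell$, then $q\leq\ell$. In particular, a collection of $k$ strings with such a superstring has width at most $\min\{k,\ell\}$.
\end{lemma}

\begin{proof}
Occurrences of the $q$ strings start at pairwise different positions.
\end{proof}

\noindent
{\bf Graphs and circuits.}
The following reduction is due to Vassilevska~\cite{Vassilevska}. We include its short proof because we need its size to be linear.

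\begin{lemma}[\cite{Vassilevska}]\label{lem:vc}
Let $G$ be a simple graph with $m\geq1$ edges whose smallest vertex cover has size $\tau$. Let $S$ consist of the strings $abab$ and $baba$ for all edges $\{a,b\}$. Then a shortest superstring of $S$ has length $4m+\tau$.
\end{lemma}

\begin{proof}
Assign every edge $\{a,b\}$ to an end $a$ that lies in a fixed smallest cover, and form the block $ababa$. The $m_a$ blocks assigned to $a$ merge into a string of length $4m_a+1$. This gives the upper bound.

By Lemma~\ref{lem:adm}, the shortest length is attained by merging the strings in some order. Two strings of the same edge overlap in three symbols, and other pairs overlap in at most one. Cut the order into $R$ runs at the zero overlaps. Call a string \emph{lone} if it is not next to the other string of its edge, and let $L$ be the number of lone strings. The total overlap is $(2m-R)+2(m-L/2)$, so the length is $4m+R+L$. The strings that are not lone form blocks, each of which begins and ends with the same letter. That letter is either the first letter of the run or the last letter of a lone string. Hence the first letters of the runs and the last letters of the lone strings form a vertex cover, and $R+L\geq\tau$.
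\end{proof}

A Boolean circuit with $g$ gates of fan-in at most two can be turned into an equisatisfiable 3-CNF formula with $O(g)$ clauses~\cite{Tseitin}. The reduction in~\cite[Theorem~3.3]{GJ} turns this formula into a \textsc{Vertex Cover} instance with $O(g)$ edges. Together with Lemma~\ref{lem:vc}, this gives the following.

\begin{lemma}\label{lem:circuit}
Given a circuit with $g$ gates of fan-in at most two, one can construct in polynomial time an instance of \textsc{Shortest Superstring} of total length $O(g)$ that is a yes-instance if and only if the circuit is satisfiable.
\end{lemma}

The next result rests on the recent subexponential algorithms for satisfiability. It is used only in Corollary~\ref{cor:subexp}.

\begin{proposition}[{\cite[Theorem~1.2]{KKN}}]\label{prop:ham}
There is a deterministic algorithm that decides whether a directed graph on $n$ vertices has a Hamiltonian cycle in time $2^{O(n(\log\log n)^2/\sqrt{\log n})}$.
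\end{proposition}

\noindent
{\bf Parameterized complexity.}
A \emph{kernel} of size $f(r)$ is a polynomial-time algorithm that maps an instance with parameter $r$ to an equivalent instance of size at most $f(r)$. As in~\cite{BFGKKS}, the size is the total length of the strings. Our randomized algorithms are \emph{true-biased}: they never accept a no-instance, and they accept a yes-instance with probability at least $2/3$. We use the Schwartz--Zippel lemma~\cite{Schwartz,Zippel}: a nonzero polynomial of total degree at most $D$ over a finite field $\mathbb F$ vanishes at a uniformly random point with probability at most $D/|\mathbb F|$.

\section{Faster FPT algorithms for Partial Superstring}\label{sec:fpt}
We work with the weighted problem introduced in~\cite{BFGKKS}.

\problembox{\textsc{Partial Weighted Superstring}}{A multiset $S$ of strings, weights $w\colon S\to\mathbb N_0$, and integers $k,\ell,W\geq0$.}{Is there a subcollection $S'\subseteq S$ with $|S'|=k$ and $w(S')\geq W$ that has a superstring of length at most $\ell$?}

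\noindent
Such a subcollection $S'$ is called a \emph{solution}. \textsc{Partial Superstring} is the case $W=0$. We assume that $1\leq k\leq n$, since the other cases are trivial. We also replace every weight by $\min\{w(x),W\}$, which does not change the solutions.

\begin{theorem}\label{thm:width}
There is a true-biased randomized algorithm that, given an instance of \textsc{Partial Weighted Superstring} and an integer $p$, decides whether the instance has a solution of width at most $p$. It runs in time $2^p(N+W)^{O(1)}$ and space $(N+W)^{O(1)}$.
\end{theorem}

A superstring contains a chain as soon as it contains the largest member of the chain. So the automaton has to read only the largest members, and the difficulty is to keep the chains below them disjoint. A determinant does this for us.

Fix $q\geq1$. Introduce a variable $h_x$ and a vector $b_x$ of $q$ variables for each $x\in S$, and a variable $g_{x,y}$ for each pair $y\prec x$. Define vectors $v_x$ of $q$ integer polynomials by the recursion
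\begin{equation}\label{eq:v}
v_x=h_x\Bigl(b_x+\sum_{y\prec x}g_{x,y}\,v_y\Bigr).
\end{equation}
For a sequence $\sigma=(x_1,\ldots,x_q)$ of members of $S$, put
$$\Delta(\sigma)=\det(v_{x_1},\ldots,v_{x_q}).$$

\begin{lemma}\label{lem:multilinear}
In every monomial of $\Delta(\sigma)$, the $h$-variables form a product $\prod_{y\in Y}h_y$, where $Y$ is the union of $q$ pairwise disjoint chains with largest members $x_1,\ldots,x_q$. The total degree of this monomial in the remaining variables is $|Y|$.
\end{lemma}

\begin{proof}
Unfolding~\eqref{eq:v} gives a sum over chains:
\begin{equation}\label{eq:chains}
v_x=\sum_{x=y_1\succ y_2\succ\cdots\succ y_j} h_{y_1}\cdots h_{y_j}\; g_{y_1,y_2}\cdots g_{y_{j-1},y_j}\; b_{y_j}.
\end{equation}
Thus each monomial of $\Delta(\sigma)$ comes from $q$ chains with largest members $x_1,\ldots,x_q$, and each member of a chain contributes its $h$-variable and one other variable. It remains to show that $\Delta(\sigma)$ has degree at most one in each $h_y$.

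Fix $y$. In~\eqref{eq:chains}, separate the chains that avoid $y$ from those that contain it, and cut the latter at $y$. This gives $v_x=u_x+\gamma_xv_y$, where neither the vector $u_x$ nor the scalar $\gamma_x$ involves $h_y$. Expand
$$\det(u_{x_1}+\gamma_{x_1}v_y,\ \ldots,\ u_{x_q}+\gamma_{x_q}v_y)$$
by multilinearity. The terms that use $v_y$ more than once vanish, and $v_y$ has degree one in $h_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We may assume that $p\leq k$. Let $\mathbb F$ be the smallest field of characteristic two with at least $6k$ elements. Substitute $h_x=\alpha\beta^{w(x)}$, where $\alpha$ and $\beta$ are new variables. For each $q\in\{1,\ldots,p\}$, take further variables $a_{i,x}$ for $1\leq i\leq q$ and $x\in S$, and define over $\mathbb F$
$$P_q=\sum_{\sigma=(x_1,\ldots,x_q)\text{ admissible}}a_{1,x_1}\cdots a_{q,x_q}\,\Delta(\sigma).$$
Let $P_{q,\omega}$ be the coefficient of $\alpha^k\beta^\omega$ in $P_q$. By Lemma~\ref{lem:multilinear}, it is a polynomial of total degree at most $q+k\leq2k$ in the $a$-, $b$- and $g$-variables.

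We claim that there is a solution of width at most $p$ if and only if $P_{q,\omega}\neq0$ for some $q\leq p$ and $\omega\geq W$.

Suppose that $P_{q,\omega}\neq0$. By Lemma~\ref{lem:multilinear}, there are an admissible sequence $\sigma$ and a collection $Y$ with $|Y|=k$ and $w(Y)=\omega$ such that $Y$ is a union of $q$ chains whose largest members form $\sigma$. Then $Y$ has width at most $q$. By Lemma~\ref{lem:adm}, the members of $\sigma$ have a superstring of length at most $\ell$, and this string contains all of $Y$.

Now let $S'$ be a solution of width $q\leq p$. Partition it into chains $C_1,\ldots,C_q$ with largest members $x_1,\ldots,x_q$. By Lemma~\ref{lem:adm}, we can number the chains so that $\sigma=(x_1,\ldots,x_q)$ is admissible. Consider the following assignment. Set $g_{x,y}=1$ if $y$ immediately precedes $x$ in one of the chains. Let $b_y$ be the $i$-th unit vector if $y$ is the smallest member of $C_i$. Set all other $b$- and $g$-variables to zero. Then $v_{x_i}$ is the $i$-th unit vector multiplied by $\prod_{y\in C_i}h_y$, so $\Delta(\sigma)$ becomes $\alpha^k\beta^{w(S')}$. Hence the coefficient of $\alpha^k\beta^{w(S')}$ in $\Delta(\sigma)$ is a nonzero polynomial over $\mathbb F$. Different sequences have different products of $a$-variables, and therefore $P_{q,w(S')}\neq0$. This proves the claim.

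For each $q\leq p$, the algorithm assigns independent uniform elements of $\mathbb F$ to the $a$-, $b$- and $g$-variables, and computes $P_q$ as a polynomial in $\alpha$ and $\beta$ modulo $\alpha^{k+1}$. It accepts if some monomial $\alpha^k\beta^\omega$ with $\omega\geq W$ has a nonzero coefficient. By the claim, it never accepts wrongly. By the Schwartz--Zippel lemma, it rejects wrongly with probability at most $2k/|\mathbb F|\leq1/3$.

It remains to compute $P_q$. Every polynomial that occurs has at most $(k+1)(kW+1)$ coefficients, and the vectors $v_x$ are obtained directly from~\eqref{eq:v}. For $J\subseteq\{1,\ldots,q\}$, let $v_x(J)$ be the sum of the coordinates $v_x[j]$ with $j\in J$. In characteristic two,
$$\Delta(x_1,\ldots,x_q)=\sum_{J\subseteq\{1,\ldots,q\}}\ \prod_{i=1}^qv_{x_i}(J).$$
Indeed, for a map $f$ from $\{1,\ldots,q\}$ to itself, the product $\prod_iv_{x_i}[f(i)]$ appears on the right $2^{q-|\operatorname{im}f|}$ times, so exactly the permutations survive. Consequently,
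$$P_q=\sum_{J\subseteq\{1,\ldots,q\}}\ \sum_{(x_1,\ldots,x_q)\text{ admissible}}\ \prod_{i=1}^qa_{i,x_i}v_{x_i}(J).$$
For a fixed $J$, we compute the inner sum by dynamic programming over the states with $d\leq\ell$. Let $F_0$ be $1$ at the initial state and $0$ elsewhere. Let $F_i(t)$ be the sum of $F_{i-1}(t')\,a_{i,x}\,v_x(J)$ over all pairs $(t',x)$ such that reading $x$ in state $t'$ leads to $t$. The inner sum equals $\sum_tF_q(t)$. This takes $O(qn^2(\ell+1))$ operations on polynomials. Processing the $2^q$ sets $J$ one at a time gives the stated time and space.
\end{proof}

By Lemma~\ref{lem:small}, the choice $p=\min\{k,\ell\}$ excludes no solution.

\begin{corollary}\label{cor:ell}
\textsc{Partial Superstring} has a true-biased randomized algorithm that runs in time $O^*(2^{\min\{k,\ell\}})$ and polynomial space.
\end{corollary}

Randomness is not needed for a single-exponential dependence on $\ell$.

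\begin{theorem}\label{thm:det}
\textsc{Partial Weighted Superstring} can be solved deterministically in time $4^{\min\{k,\ell\}}(N+W)^{O(1)}$.
\end{theorem}

We use only chains of prefixes, for which the $b$- and $g$-variables can be fixed explicitly. Call $y$ an \emph{ancestor} of $x$ if $y=x$, or if $y\prec x$ and $y$ is a prefix of $x$. The ancestors of $x$ form a chain, so this relation makes $S$ a rooted forest. The \emph{parent} of $x$ is its largest proper ancestor. Two members are \emph{unrelated} if neither is an ancestor of the other, that is, if neither string is a prefix of the other.

Let $\rho\colon S\to\{1,\ldots,n\}$ be the rank in lexicographic order, where a prefix precedes its extensions and copies keep their order. It has two properties:
\begin{itemize}
\item[i)] if $y$ is a proper ancestor of $x$, then $\rho(y)<\rho(x)$;
\item[ii)] if $e,e'$ are unrelated ancestors of $x,x'$ respectively, then $\rho(e')<\rho(e)$ if and only if $\rho(x')<\rho(x)$.
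\end{itemize}
In~\eqref{eq:v}, set $g_{x,y}=1$ if $y$ is the parent of $x$, and $g_{x,y}=0$ otherwise. With a new variable $z$, set
$$b_x=z^{\rho(x)}\bigl(1,\rho(x),\ldots,\rho(x)^{q-1}\bigr).$$

\begin{lemma}\label{lem:leading}
Let $x_1,\ldots,x_q$ be pairwise unrelated, and let $U$ be the set of their ancestors. After this substitution, $\Delta(x_1,\ldots,x_q)$ is nonzero, and the coefficient of its lowest power of $z$ is $c\prod_{y\in U}h_y$ for a nonzero integer $c$.
\end{lemma}

\begin{proof}
Reordering affects only the sign, so assume that $\rho(x_1)>\cdots>\rho(x_q)$. Let $H_x$ be the product of $h_y$ over the ancestors $y$ of $x$, and let $H'_x=H_x/h_x$. Then $v_x=\sum_e(H_x/H'_e)\,b_e$, where $e$ ranges over the ancestors of $x$. For $e\in U$, let $A_e\in\{0,1\}^q$ have a one in position $i$ exactly when $e$ is an ancestor of $x_i$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:cb}
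\Delta(x_1,\ldots,x_q)=\sum_{E\subseteq U,\ |E|=q}\frac{\prod_iH_{x_i}}{\prod_{e\in E}H'_e}\cdot\det(A_e:e\in E)\cdot V_E\cdot z^{\rho(E)}.
\end{equation}
Here $\rho(E)=\sum_{e\in E}\rho(e)$, and $V_E\neq0$ is the Vandermonde determinant of the numbers $\rho(e)$, $e\in E$.

Let $e_i$ be the smallest ancestor of $x_i$ that is not an ancestor of any of $x_1,\ldots,x_{i-1}$, and let $E^*=\{e_1,\ldots,e_q\}$. The paths from $e_i$ to $x_i$ in the forest partition $U$. The matrix $(A_{e_1},\ldots,A_{e_q})$ is triangular with ones on the diagonal. Hence the term of $E^*$ in~\eqref{eq:cb} is $\pm V_{E^*}z^{\rho(E^*)}\prod_{y\in U}h_y$. We show that every other nonzero term has a larger power of $z$.

Let $e\in U\setminus E^*$ lie on the path from $e_i$ to $x_i$. Its parent $f$ lies on the same path. Being a proper ancestor of $x_i$, the member $f$ is none of $x_1,\ldots,x_q$. Therefore
$$A_e=A_f-\sum_{e'}A_{e'},$$
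where $e'$ ranges over the children of $f$ in $U$ other than $e$. Each such $e'$ is an ancestor of some $x_j$ with $j\neq i$. Since $f$ is not an ancestor of any of $x_1,\ldots,x_{i-1}$, we have $j>i$, and so $\rho(e')<\rho(e)$ by (ii). Also $\rho(f)<\rho(e)$ by (i). By induction on $\rho(e)$, the vector $A_e$ is a linear combination of vectors $A_{e_j}$ with $\rho(e_j)<\rho(e)$.

Now suppose that $E\neq E^*$ and $\det(A_e:e\in E)\neq0$. Substitute these combinations for the vectors indexed by $E\setminus E^*$ and expand the determinant. A nonzero term gives a bijection from $E$ to $E^*$ that fixes $E\cap E^*$ and strictly decreases $\rho$ on $E\setminus E^*$. Thus $\rho(E)>\rho(E^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We work over the integers. In addition to the substitution above, set $h_x=1+\alpha\beta^{w(x)}$. Let $\delta_{\sigma,\omega}\in\mathbb Z[z]$ be the coefficient of $\alpha^k\beta^\omega$ in $\Delta(\sigma)$. We claim that a solution exists if and only if $\delta_{\sigma,\omega}\neq0$ for some $\omega\geq W$ and some admissible $\sigma$ of length $q\leq\min\{k,\ell\}$.

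Suppose that $\delta_{\sigma,\omega}\neq0$. By Lemma~\ref{lem:multilinear}, the monomial $\alpha^k\beta^\omega$ occurs in $\prod_{y\in Y}(1+\alpha\beta^{w(y)})$ for some subcollection $Y\subseteq S$ consisting of substrings of members of $\sigma$. So $Y$ has $k$ members of total weight $\omega$, and they form a solution by Lemma~\ref{lem:adm}.

Conversely, let $S'$ be a solution. Take those members of $S'$ that are not proper ancestors of other members of $S'$. They are pairwise unrelated, so by Lemma~\ref{lem:small} there are at most $\min\{k,\ell\}$ of them. Let $\sigma$ be an admissible ordering of them, and let $U$ be the set of their ancestors. Since $S'\subseteq U$, the coefficient of $\alpha^k\beta^{w(S')}$ in $\prod_{y\in U}h_y$ is positive. Lemma~\ref{lem:leading} now gives $\delta_{\sigma,w(S')}\neq0$.

Let a prime denote the replacement of $\alpha,\beta$ by new variables $\alpha',\beta'$. For each $q\leq\min\{k,\ell\}$, the algorithm computes
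$$Q_q=\sum_{\sigma\text{ admissible of length }q}\Delta(\sigma)\,\Delta'(\sigma).$$
The coefficient of $(\alpha\alpha')^k(\beta\beta')^\omega$ in $Q_q$ is $\sum_\sigma\delta_{\sigma,\omega}^2$. A sum of squares of real polynomials is zero only if each of them is zero. Hence these coefficients decide the instance.

For $J\subseteq\{1,\ldots,q\}$ with $|J|=i$, let $\Delta_J(x_1,\ldots,x_i)$ be the determinant of $v_{x_1},\ldots,v_{x_i}$ restricted to the coordinates in $J$. For a state $t$ and sets $J,K$ of equal size, let $G(t,J,K)$ be the sum of $\Delta_J(\sigma)\Delta'_K(\sigma)$ over the sequences $\sigma$ of length $|J|$ that lead to $t$. The value $G(t,\emptyset,\emptyset)$ is $1$ at the initial state and $0$ elsewhere. Laplace expansion along the last vector gives
$$G(t,J,K)=\sum_{(t',x)}\ \sum_{j\in J}\ \sum_{j'\in K}(-1)^{|J_{>j}|+|K_{>j'}|}\,v_x[j]\,v'_x[j']\,G(t',J\setminus\{j\},K\setminus\{j'\}).$$
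Here $(t',x)$ ranges over the transitions into $t$, and $J_{>j}$ is the set of elements of $J$ larger than $j$. Finally, $Q_q$ is the sum of $G(t,\{1,\ldots,q\},\{1,\ldots,q\})$ over the states with $d\leq\ell$.

There are at most $4^q$ pairs $(J,K)$. Each table entry is a polynomial in five variables whose degree is $(n+W)^{O(1)}$ and whose coefficients have $n^{O(1)}$ bits. The bound on the running time follows.
\end{proof}

We close the section by showing what a smaller base in Corollary~\ref{cor:ell} would imply.

\begin{theorem}\label{thm:barrier}
Let $1<c<2$.
\begin{itemize}
\item[i)] If \textsc{Partial Superstring} can be solved in time $O^*(c^\ell)$, then one can decide in time $O^*(c^t)$ whether a directed graph has a path on $t$ vertices.
\item[ii)] If \textsc{Partial Superstring} can be solved in time $O^*(c^k)$, then for some $c'<2$, \textsc{Set Cover} with $u$ elements and sets of arbitrary size can be solved in time $O^*((c')^u)$.
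\end{itemize}
\end{theorem}

\begin{proof}
For (i), use the vertices as letters. Let $S$ consist of all one-letter strings and of the strings $ab$ for the arcs $(a,b)$. Put $\ell=t$ and $k=2t-1$. A string of length at most $t$ contains $2t-1$ members of $S$ exactly when it consists of $t$ different letters and each consecutive pair is an arc.

For (ii), consider sets $A_1,\ldots,A_m$ and a budget $t\leq\min\{u,m\}$. Use the elements as letters, together with new letters $\#_1,\ldots,\#_m$. For each $j$, form a \emph{long} string of length $u+2$ that begins with $\#_j$, lists $A_j$, and is padded with $\#_j$. Let $S$ consist of the long strings and the $u$ one-letter strings of the elements. Put $k=u+t$ and $\ell=t(u+2)$.

A cover by $t$ sets gives a solution by concatenation. Conversely, a solution has at least $t$ long strings, and occurrences of different long strings cannot overlap. So it has exactly $t$ of them, they fill the whole superstring, and all $u$ elements occur in them. Thus \textsc{Set Cover} is solved in time $O^*(c^{u+t})$.

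To make $t$ small we use the grouping argument of~\cite{Cygan}. Fix $g$ with $c'=c^{1+1/g}<2$. Try all choices of $t\bmod g$ sets and delete the elements they cover. Then replace the family by the unions of at most $g$ sets, and the budget by $\lfloor t/g\rfloor\leq u/g$. This produces polynomially many instances of polynomial size, each solved in time $O^*((c')^u)$.
\end{proof}

In the construction for (ii), every solution has exactly $t$ inclusion-maximal strings, and \textsc{Set Cover} is W[2]-hard when parameterized by $t$~\cite{DF}. So it is unlikely that the width in Theorem~\ref{thm:width} can be replaced by the number of inclusion-maximal strings of the solution.

\section{Shortest Superstring below the total length}\label{sec:kernel}
We now consider \textsc{Shortest Superstring} parameterized by $r=N-\ell$. The \emph{maximum compression} of a collection is its total length minus the length of its shortest superstring. An instance is a yes-instance exactly when the maximum compression is at least $r$.

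\begin{theorem}\label{thm:kernel}
\textsc{Shortest Superstring} parameterized by $r=N-\ell$ has a kernel of size $O(r\log^2r)$. Moreover, in polynomial time one can either solve an instance or reduce it to an equivalent instance that consists of at most $6r$ of the input strings and has parameter at most $r$.
\end{theorem}

\begin{proof}
The first rule is also used in~\cite{BFGKKS}.

\medskip\noindent
{\bf Rule~1.} While some member $x$ is a substring of another member, remove $x$, keep $\ell$, and decrease $r$ by $|x|$. If $r\leq0$ at the end, answer yes.

\medskip
Removing such a member does not change the set of superstrings. Afterwards no string contains another. Consider the complete directed graph on $S$ in which the arc $(x,y)$ has weight $\ov(x,y)$. A \emph{path system} is a set of arcs that forms vertex-disjoint directed paths. Any path system extends to a Hamiltonian path without losing weight. So, by Lemma~\ref{lem:adm}, the maximum compression equals the maximum weight of a path system.

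Give each pair $\{x,y\}$ the weight $\max\{\ov(x,y),\ov(y,x)\}$. Build a matching $M$ greedily: as long as two unmatched strings form a pair of positive weight, add a heaviest such pair.

\medskip\noindent
{\bf Rule~2.} If $M$ has weight at least $r$, answer yes. If $M$ is empty, answer no.

\medskip
This is correct because $M$ can be oriented into a path system of the same weight, and because all overlaps are zero if $M$ is empty.

Let $X$ be the set of matched strings. For $x\in X$, let $\mu(x)$ be the weight of its pair in $M$, and let $\mu(x)=0$ for $x\notin X$. Then
\begin{equation}\label{eq:cover}
|X|\leq\sum_{x\in S}\mu(x)\leq2r
\qquad\text{and}\qquad
\ov(x,y)\leq\max\{\mu(x),\mu(y)\}\ \text{ for all }x\neq y.
\end{equation}
To see the last inequality, let $\ov(x,y)>0$. At least one of $x,y$ is matched, and the pair $\{x,y\}$ was still available when the first of them was matched.

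Every $x\in X$ has two \emph{ports}, $x^+$ for an outgoing arc and $x^-$ for an incoming arc. The \emph{value} of a string $y\notin X$ is $\ov(x,y)$ for the port $x^+$, and $\ov(y,x)$ for the port $x^-$. We maintain a \emph{pool} $R$, initially $S\setminus X$. For a port $c$, let $\best(c)$ be the largest value for $c$ of a string in $R$, or zero if $R$ is empty. The port is \emph{active} if $\best(c)>0$. Let $B$ be the bipartite graph that joins each active port $c$ to the strings of $R$ of value $\best(c)$.

\medskip\noindent
{\bf Rule~3.} If some set $C$ of active ports has fewer than $|C|$ neighbors in $B$, remove these neighbors from $R$ (they stay in $S$), and recompute $\best$ and $B$.

\medskip
A maximum matching algorithm finds such a set $C$ whenever one exists. Let $\Phi=\sum_c\best(c)$. Initially $\Phi\leq4r$ by~\eqref{eq:cover}. An application of Rule~3 removes fewer than $|C|$ strings from the pool. It decreases $\Phi$ by at least $|C|$, because every port of $C$ loses all of its best strings and no value $\best(c)$ grows. We apply the rule exhaustively. Then, by Hall's theorem, we can assign to the active ports $c$ pairwise different strings $y_c\in R$ of value $\best(c)$.

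\medskip\noindent
{\bf Rule~4.} Delete from $S$ all strings of $R$ other than the strings $y_c$, and call the result $S'$. Keep $r$, that is, decrease $\ell$ by the total length of the deleted strings. If $\ell<0$, answer no.

\medskip\noindent
{\bf Claim.} {\it The collections $S$ and $S'$ have the same maximum compression, and $|S'|\leq6r$.}

\begin{proof}[Proof of the Claim]
Every path system on $S'$ is one on $S$. Conversely, take a path system on $S$ and drop its arcs of weight zero. By~\eqref{eq:cover}, every remaining arc with an end in $R$ has its other end in $X$. There it occupies a port $c$, which is therefore active. Simultaneously for all such arcs, replace the end in $R$ by $y_c$. No arc loses weight. Each port is occupied by at most one arc and the strings $y_c$ are distinct, so every string of $R$ now meets at most one arc. The degrees outside $R$ are unchanged. A cycle would have to avoid $R$, so it would have been present before. We have thus obtained a path system on $S'$ of at least the same weight.

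The number of strings removed from the pool is at most the total decrease of $\Phi$. The number of strings $y_c$ is at most the final value of $\Phi$. Hence $|S'\setminus X|\leq4r$ and $|S'|\leq6r$.
\end{proof}

This proves the second statement of the theorem. The strings of $S'$ may still be long, so we next describe their overlaps with $O(r\log r)$ bits.

Let $T$ consist of the empty string and, for each $x\in X$, of the prefixes and suffixes of $x$ of length at most $\mu(x)$. By~\eqref{eq:cover}, $|T|\leq4r+1$, and for distinct $x,y\in S'$ the longest suffix of $x$ that is a prefix of $y$ belongs to $T$. Let $\pi(x)$ be the lexicographic rank of $x$ in $S'$, and let $\bar\pi(x)$ be its rank when all strings are read backwards. For $u\in T$, the $\pi$-ranks of the strings with prefix $u$ form an interval $I(u)$, and the $\bar\pi$-ranks of the strings with suffix $u$ form an interval $\bar I(u)$. Either interval may be empty. Define two tables:
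$$\mathcal A=\{(\pi(x),\bar\pi(x)):x\in S'\},\qquad\mathcal T=\{(|u|,I(u),\bar I(u)):u\in T\}.$$
Each has $O(r)$ rows of $O(\log r)$ bits.

Let $n'=|S'|$. The maximum compression is at least $r$ if and only if there are an ordering $(\pi_1,\bar\pi_1),\ldots,(\pi_{n'},\bar\pi_{n'})$ of $\mathcal A$ and rows $(\lambda_i,I_i,\bar I_i)\in\mathcal T$ for $1\leq i<n'$, not necessarily distinct, such that
\begin{equation}\label{eq:witness}
\bar\pi_i\in\bar I_i\ \text{ and }\ \pi_{i+1}\in I_i\ \text{ for all }i<n',\qquad\text{and}\qquad\sum_{i<n'}\lambda_i\geq r.
\end{equation}
Indeed, the two memberships say that the $i$-th chosen string of $T$ is a suffix of the $i$-th string of the ordering and a prefix of the next one. So $\lambda_i$ is at most their overlap, and equality can be attained.

We build a circuit that receives these $2n'-1$ rows as input and checks them. Condition~\eqref{eq:witness} takes $O(r\log r)$ gates. To check that the first $n'$ rows are an ordering of $\mathcal A$, the circuit sorts them and compares the result with the sorted table. To check that the other rows belong to $\mathcal T$, it appends a last bit $1$ to each of them and a last bit $0$ to each row of $\mathcal T$, and sorts all these rows together. It then verifies that every row ending in $1$ has an immediate predecessor that agrees with it on all other bits.

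The sorting network of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} sorts $O(r)$ items with $O(r\log r)$ comparators and is constructible in polynomial time. Each comparator takes $O(\log r)$ gates. So the circuit has $O(r\log^2r)$ gates, and it is satisfiable exactly when the input is a yes-instance. Lemma~\ref{lem:circuit} turns it into the required kernel.
\end{proof}

For no $\epsilon>0$ is there a kernel of size $O(r^{1-\epsilon})$, unless $\mathrm P=\mathrm{NP}$. Since $r\leq N$, such a kernel would shorten every instance whose total length exceeds some constant. Applying it repeatedly would solve \textsc{Shortest Superstring} in polynomial time.

Inequalities~\eqref{eq:cover} also allow us to write the overlaps in unary using only $O(r)$ vertices. This leads to a subexponential parameterized algorithm.

\begin{corollary}\label{cor:subexp}
\textsc{Shortest Superstring} can be solved deterministically in time $2^{O(r(\log\log r)^2/\sqrt{\log r})}+N^{O(1)}$.
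\end{corollary}

\begin{proof}
Apply Rules~1--4. We construct a directed graph $D$ whose \emph{main} vertices are the strings of $S'$. For each $x\in X$, add $2\mu(x)$ \emph{auxiliary} vertices and the path
$$x^-_{\mu(x)}\to\cdots\to x^-_1\to x\to x^+_1\to\cdots\to x^+_{\mu(x)}.$$
For distinct $x,y\in S'$, add the arc $(x,y)$. Also add the arcs $(x_i^+,y)$ and $(x,y_i^-)$ for all $i\leq\ov(x,y)$ for which these vertices exist.

Between consecutive main vertices $x,y$, a path of $D$ has at most $\ov(x,y)$ auxiliary vertices. By~\eqref{eq:cover}, every ordering of $S'$ gives a path that attains all these bounds. So the input is a yes-instance if and only if $D$ has a path with both ends main and with at least $|S'|+r$ vertices. Equivalently, the path misses at most $t=|V(D)|-|S'|-r$ vertices. If $t<0$, we answer no.

Now construct a directed graph $D'$. Replace each vertex $v$ of $D$ by a triple $v^1,v^2,v^3$, with arcs in both directions between $v^1$ and $v^2$ and between $v^2$ and $v^3$. Replace each arc $(u,v)$ by $(u^3,v^1)$. Add vertices $z_0,\ldots,z_t$ and the following arcs:
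\begin{itemize}
\item $(z_t,x^1)$ and $(x^3,z_0)$ for every main vertex $x$;
\item $(z_i,z_{i+1})$, $(z_i,v^3)$ and $(v^1,z_{i+1})$ for all $0\leq i<t$ and all $v\in V(D)$.
\end{itemize}
A path of the required kind yields a Hamiltonian cycle of $D'$. The cycle follows the path from $z_t$ to $z_0$, and then visits $z_1,\ldots,z_t$, traversing each missed triple backwards between two consecutive vertices $z_i$.

Conversely, a Hamiltonian cycle of $D'$ traverses each triple consecutively, forwards or backwards. A backward triple is entered from one of $z_0,\ldots,z_{t-1}$, so there are at most $t$ of them. A forward triple is entered from a forward triple or from $z_t$, and it is left towards a forward triple or $z_0$. Hence the forward triples form a single path of $D$ with both ends main.

The graph $D'$ has $O(r)$ vertices, so Proposition~\ref{prop:ham} gives the stated running time.
\end{proof}

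\end{document}
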